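# Existence of the Disordered Flat Phase and Ising Deconstruction in Restricted Solid-on-Solid Models of Fcc(110) Surfaces

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the $K_3$ and $K_4$ extensions of the BCSOS model, which describe the missing-row reconstruction of fcc (110) surfaces. Their phase diagram has so far rested on a spin-chain mapping and on numerical work. We treat it rigorously when the coupling along the rows is weak, throughout the range of the other couplings in which the ground state is $(2\times1)$. We prove that:

(i) there is a disordered flat phase, with bounded width, no Bragg peak in the height structure factor, and a sublattice order parameter $P_{BW}$ close to $1/2$;

(ii) a single transition separates it from the missing-row phase, and the free energy of an Ising wall is positive below this transition and zero above it;

(iii) the specific heat diverges logarithmically at the transition, with equal amplitudes on the two sides, as in the 2D Ising model.

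The proof maps the surface exactly onto weakly interacting Majorana fermions.

## I. Introduction

On heating, the (110) faces of Au and Pt lose their $(2\times1)$ missing-row order, and they are believed to roughen at a higher temperature. In between, the surface should be disordered but flat. Den Nijs and Rommelse proposed such a disordered flat (DF) phase for simple cubic surfaces [2]. Its possible forms on fcc (110) were discussed by den Nijs [3] and by Bernasconi and Tosatti [4].

Two microscopic models have been used to test this picture, the $K_3$ model [5] and the $K_4$ model [6]. Santoro, Vendruscolo, Prestipino and Tosatti [1] studied both, by a mapping onto a spin-1/2 chain and by Monte Carlo simulation. They found evidence for a DF phase in which one sublattice carries most of the local maxima. The deconstruction exponents appeared close to the Ising ones, but the nature of that transition was left open. Indeed, Bastiaansen and Knops [7] had measured non-Ising exponents in a related model and suggested tricritical behavior. Deviations were later reported in the staggered BCSOS model as well [8].

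To our knowledge, neither the DF phase nor its transition has been established rigorously in these models. The closest rigorous work is of two kinds. The first concerns phases: flatness in the ordinary six-vertex model [9], surfaces with one frozen sublattice in high dimensions [10], and the intermediate phase of the Ashkin–Teller model [11]. The second concerns Ising universality, starting with the fermionic method of Pinson and Spencer [12–15] and recently reaching spin correlations [16].

Those universality theorems treat finite-range perturbations that are small at fixed anisotropy, and they do not apply here. Our Ising spins must first be extracted from the heights. Their interaction has infinite range, and it is small only when the anisotropy is large.

We remove the terraces of the surface by a contour construction, using the shift idea of Dobrushin and the restricted ensembles of Pirogov–Sinai theory [17]. We then carry out the renormalization of Refs. [12–15], in a form that is uniform in the anisotropy. That method does not give access to the height order parameters directly. We obtain their vanishing from a comparison of twisted and untwisted boundary conditions.

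Section II defines the models and states the result. Section III gives the mapping onto fermions. Section IV locates the transition and derives its singularity. Section V identifies the two phases, and Section VI lists what remains open.

## II. The models and the main result

We measure positions $r=(i,j)\in\mathbb Z^2$ in half lattice spacings. White (W) sites have $i,j$ even and black (B) sites have $i,j$ odd. Points with $i+j$ odd are *faces*. Heights are odd on W, even on B, and differ by $\pm1$ between nearest neighbors. The hamiltonian of Ref. [1] is

$$
\mathcal H=\sum_r\Big[K_{2y}(h_{r+(0,2)}-h_r)^2+K_{2x}(h_{r+(2,0)}-h_r)^2+\frac{K_3}{2}\sum_\pm(h_{r+(3,\pm1)}-h_r)^2+K_4(h_{r+(4,0)}-h_r)^2\Big].
$$

We assume

$$
K_{2y}>0,\qquad K_3,K_4\ge0,\qquad -4(K_3+K_4)<K_{2x}<0 .
$$

This includes the whole $(2\times1)$ range of both the $K_3$ and the $K_4$ model. Put

$$
E_w=4|K_{2x}|+8K_4,\qquad \mu=\beta E_w,\qquad \varepsilon=e^{-\mu},\qquad v=e^{-4\beta K_{2y}} ,
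$$

where $\beta=1/T$ and $E_w$ is the ground-state energy of an Ising wall.

The order parameter $P_{BW}$ is the probability that a W site lies above its four neighbors, minus the same probability for a B site. It equals $\pm1/2$ in the ground states. Positional order is measured by

$$
\hat h_\ell(q)=\ell^{-2}\sum_{r\in[0,\ell)^2}e^{iq\cdot r}h_r .
$$

The wave vectors $(\pi,0)$ and $(\pi/2,0)$ give $P_{1\times1}$ and $P_{2\times1}$, up to normalization. Finally, $Z_0$ and $Z_\nu$ with $\nu\ne0$ are the partition functions of the phase on a torus of $L\times L$ cells, without and with a forced Ising wall. They are defined in Section III B.

**Theorem.** There are positive constants $\mu_0,r_0,\delta,C$, depending only on $K_3/|K_{2x}|$ and $K_4/|K_{2x}|$, with the following property. Let $K_{2y}<r_0|K_{2x}|$ and $T_1=E_w/\mu_0$. Then there is a temperature $T_D<T_1$, satisfying

$$
\tanh(2K_{2y}/T_D)=e^{-E_w/T_D}\big[1+O(e^{-\delta E_w/T_D})\big],\tag{1}
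$$

such that:

1. For each $T<T_1$ with $T\neq T_D$, there is a Gibbs state, invariant under translations of the W lattice, with $\langle e^{|h_r|}\rangle\le C$ and $|P_{BW}-\frac12|\le\varepsilon$. Exchanging the sublattices gives a second state with the opposite $P_{BW}$.

2. For $T_D<T<T_1$, this state has $\langle|\hat h_\ell(q)|^2\rangle\to0$ for every $q$. In particular $P_{1\times1}=P_{2\times1}=0$. Moreover $Z_\nu/Z_0\to1$.

3. For $T<T_D$, one has $Z_\nu/Z_0=O(e^{-\tau L})$ for $\nu\ne0$, with $\tau>0$. Near $T_D$, $\tau$ is at least a positive multiple of $T_D-T$. For $1/T\ge1/T_D+C/E_w$, one also has $\liminf_\ell\langle|\hat h_\ell(\pi/2,0)|^2\rangle>0$.

4. The free energy is analytic on $(0,T_1)\setminus\{T_D\}$. As $T\to T_D$ from either side, the specific heat is
$$
c(T)=A_0\ln\frac1{|T-T_D|}+O(1),\qquad A_0>0 .
$$

The temperature $T_1$ does not depend on $K_{2y}$, while $T_D\sim E_w/\ln(E_w/K_{2y})$ as $K_{2y}\to0$. The ratio $T_1/T_D$ can therefore be arbitrarily large.

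Below, $\mu$ is always large, and the constants $c,C,\delta$ may change from line to line.

## III. Mapping into a weakly interacting Ising model

### A. Defects

For a face $f=(i,j)$, let

$$
s_f=\tfrac12(h_{i+1,j}-h_{i-1,j}),\qquad n_f=|s_f|,\qquad m_f=\tfrac12|h_{i,j+1}-h_{i,j-1}| .
$$

Thus $n_f=1$ marks a $(2\times1)$ step. Faces differing by $(\pm1,\pm1)$ are neighbors. The height constraint implies that $n_fm_f=0$, and that steps on neighboring faces have the same sign.

A pair of neighboring faces with equal $n$ is a *defect*, of type 00 or 11. A *triple* consists of two consecutive faces $f,f'$ of a row and one of their two common neighbors. Give it the energy

$$
u=2\beta K_4\big[(s_f+s_{f'})^2-\#\{\text{11 defects in the triple}\}\big].
$$

By inspection, $u\ge0$, and $u=0$ if the triple has no defect. If exactly one of $f,f'$ is a step and the common neighbor is not, then $u=2\beta K_4$. We call this an *end triple*.

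Each face has four neighbors, and each pair of neighbors lies in two triples. The $K_3$ bonds with $|\Delta h|=3$ correspond exactly to the 11 defects. Hence, up to a constant,

$$
\beta\mathcal H=4\beta K_{2y}\sum_fm_f+aN_{00}+a'N_{11}+\sum_{\rm triples}u,\tag{2}
$$

where $a=\beta|K_{2x}|$ and $a'=4\beta(K_3+K_4)-a$. Both are fixed positive multiples of $\mu$.

Suppose that $h=0$ on B. Then $\sigma_r=(-1)^{i/2}h_r$ is an Ising spin on W, constant in a ground state. Faces correspond to the bonds of W. Let $\omega$ be the set of faces across which $\sigma$ changes; it forms closed wall lines on the B lattice.

- A face of $\omega$ in a B row is a wall element along $x$, of weight $w_f=v$.
- A face of $\omega$ in a W row is a wall element along $y$. It is a missing step, which we call a *fault*. Unless it is next to another fault in its row, it costs four 00 defects and four end triples. Their total is $\mu$, so $w_f=\varepsilon$.

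### B. Contours

In this subsection distances are in the maximum norm, and adjacency includes diagonals. A point $r\in\mathbb Z^2$ is *good with label $c$* if:

- (G1) one sublattice has height $c$ at all its sites within distance 6 of $r$;
- (G2) in the rows of the other sublattice, at most one face within distance 2 of $r$ has $n=0$.

Adjacent good points have the same label, because a flat sublattice violates (G2). Every other point is *bad*. A bad point has a defect within distance 8: in a region without defects, alternate rows are fully stepped, and $n_fm_f=0$ makes the other sublattice flat.

Thicken the set of bad points by a distance $d$, fixed below. A *contour* $\Gamma$ is a connected component $S$ of the result, together with the heights within distance 10 of $S$. Each component of the complement of $S$ has a connected boundary of good points, and hence a label. The finite components are *holes*. The *hull* is $S$ with its holes filled.

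Take a torus of $L\times L$ cells, with $L$ even. Across each boundary, let the heights be either periodic or reflected, $h\to-h$. Keep the configurations whose contours have diameter at most $L/4$ and whose label outside all hulls is 0. Their total weight, modulo an overall reflection, is $Z_\nu$. Here $\nu\in\{0,1\}^2$ gives the parities with which the boundary conditions force walls to wind.

We *erase* a contour with exterior label 0 as follows.

1. Leave the exterior, enlarged by $d/2$, unchanged.
2. In each hole, enlarged by $d/2$, subtract its label $c$ from the heights. If $c$ is odd, also translate by $(1,1)$. This is a symmetry of $\mathcal H$.
3. On the remaining sites put $h=0$ on B and $h=\pm1$ on W, by any rule that commutes with translations and with $h\to-h$.

Components with different labels are at least $2d$ apart, since otherwise a path of good points would join them. The pieces in steps 1 and 2 therefore do not collide. Let $S'$ be the complement of the exterior and of the displaced holes.

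The outermost contours in the holes now have exterior label 0, and we erase them in turn. An erasure changes nothing near the outer boundary of its own $S$. Different erasures thus do not interfere, and they can be undone from the inside outwards.

We obtain a bijection between height configurations and *reference configurations*. A reference configuration is an Ising configuration $\sigma$ with a family of contours, subject to three conditions:

- the sets $S'$ are pairwise non-adjacent;
- each $\Gamma$ prescribes $\omega$ on the connected set $Y_\Gamma$ of faces in $S'$ and in its recorded collar;
- no point outside the sets $S'$ has two faults within distance 2.

A contour is identified with its reflection, the sign being read off from $\sigma$. The Boltzmann weight is

$$
\prod_{f\in\omega\setminus\bigcup S'}w_f\ \prod_\Gamma e^{-\mathcal E(\Gamma)}.\tag{3}
$$

Here $\mathcal E(\Gamma)$ collects the terms of (2) at $\Gamma$, except those belonging to wall elements outside $S$.

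The next estimate says that every contour costs strictly more than one fault. This is what makes the interaction weak.

**Lemma 1.** For suitable $d$ and $\delta>0$, $\ \mathcal E(\Gamma)\ge\mu(1+\delta+\delta|S|)$.

*Proof.* Each defect costs at least $a_0=\min(a,a')$, so $\mathcal E\ge c\mu|S|$. It suffices to prove $\mathcal E\ge\mu+a_0$ and to take a convex combination of the two bounds.

Thicken the bad points of $\Gamma$ by 3. Let $K$ be one connected component, with its holes filled. If its diameter exceeds a suitable constant $d_0$, its defects alone cost $2\mu$. Otherwise $K$ lies deep inside $S$, provided we take $d=2d_0+100$. The points bordering $K$ are good and have a common label, which by symmetry we take to be 0. By (G2), a run of faces with $n=0$ in a W row cannot cross this border.

Suppose first that $h=0$ on the B sites of $K$. Then $K$ contains two faults, which give eight 00 defects. The two ends of the run containing one of them give four end triples. Hence $\mathcal E\ge\mu+4a$.

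Otherwise, let $(i,j)$ be a topmost B site of $K$ with $h\ne0$. The face $(i,j+1)$ has $m=1$, hence $n=0$, and row $j+2$ is flat near $K$. This face therefore forms two 00 defects with row $j+2$, and the ends of its run form two end triples with that row. The same happens below a lowest such site. Together these terms cost $\mu$.

Finally, the four faces around the site $(i+1,j+1)$ form a cycle, which carries an even number of defects. Only one of them has been counted, so there is a further cost of at least $a_0$. ∎

### C. Grassmann representation

Write the third condition on reference configurations as $\prod_r(1-I_r)$, where $I_r$ indicates two faults within distance 2 of $r$. Expand the product, and call the selected points *marked*. Attach to each marked point the faces within distance 2, and to each contour the set $Y_\Gamma$.

A *polymer* $\Pi$ is a family of contours and marked points, connected through overlaps of these sets, together with the value of $\omega$ on their union $Y_\Pi$. Its weight $z_\Pi$ is the product of the factors of (3) in $Y_\Pi$, with a minus sign for each marked point. Distinct polymers are required only to be disjoint. We have

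$$
|z_\Pi|\le\varepsilon^{1+\delta+\delta|Y_\Pi|}.\tag{4}
$$

Indeed, a polymer without contours contains at least two faults, and at least $c|Y_\Pi|$ of them. If there are contours we use Lemma 1. At most $C\sum|S|$ marked points are near the contours, and the others again supply faults in proportion to their number. The number of polymers of size $n$ through a given face is at most $C^n$.

We use the standard Grassmann form of the Ising model [18,14]. Label the B sites by $x\in\mathbb Z^2$ and give each the variables $\bar H,H,\bar V,V$. Let $\eta_f$ be $\bar H_xH_{x+e_1}$ for a wall element along $x$, and $\bar V_xV_{x+e_2}$ for one along $y$. Put

$$
\mathcal S_0=\sum_x\big(\bar H_xH_x+\bar V_xV_x+\bar V_x\bar H_x+V_x\bar H_x+H_x\bar V_x+V_xH_x\big),\qquad \mathcal S=\mathcal S_0+\sum_fw_f\eta_f .
$$

Let $\theta\in\{\pm\}^2$ specify periodic or antiperiodic fields, and normalize $\int_\theta e^{\mathcal S_0}=1$. Then $\int_\theta e^{\mathcal S_0}\prod_{f\in\omega}\eta_f$ vanishes unless $\omega$ consists of closed lines. For closed lines with winding parities $\nu$ it equals

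$$
\chi(\theta,\nu)=(-1)^{\nu_1\nu_2}(-\theta_1)^{\nu_1}(-\theta_2)^{\nu_2}.
$$

Since $\eta_f^2=0$, multiplication by $1-w_f\eta_f$ cancels the factor $e^{w_f\eta_f}$. A polymer is therefore represented by

$$
\hat z_\Pi=z_\Pi\prod_{f\in\omega\cap Y_\Pi}\eta_f\prod_{f\in Y_\Pi}(1-w_f\eta_f).
$$

These elements commute. By (4) and the Kotecký–Preiss criterion [19], their sum over disjoint families is $e^U$, where $U$ is a convergent sum over clusters of overlapping polymers. Thus

$$
\Xi_\theta:=\int_\theta e^{\mathcal S+U}=\sum_\nu\chi(\theta,\nu)Z_\nu,\qquad Z_\nu=\frac14\sum_\theta\chi(\theta,\nu)\,\Xi_\theta .\tag{5}
$$

Faults are typically $1/\varepsilon$ apart along $x$, so we use the distance $|x|=\varepsilon|x_1|+|x_2|$. For a translation-invariant polynomial $U$ and a localized polynomial $O$, define

$$
\|U\|_{\rho,\Lambda}=\frac1\varepsilon\sum_{\substack{\text{monomials}\\ \text{mod translations}}}|\text{coeff}|\,\rho^{\deg}e^{\Lambda\,{\rm diam}},\qquad
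|O|_{\rho,\Lambda}=\sum_{\text{monomials}}|\text{coeff}|\,\rho^{\deg}e^{\Lambda\max|x|}.
$$

For $\rho=\mu^2$, the fields of $\hat z_\Pi$ cost at most $(C\mu^8)^{|Y_\Pi|}$, which (4) absorbs. The clusters through a given face then sum to at most $\varepsilon^{1+\delta}$, even with a weight exponential in their size. Hence

$$
\|U\|_{\mu^2,1}\le\lambda:=\varepsilon^\delta .\tag{6}
$$

Observables are treated in the same way. Let $X$ be a connected set of faces at the origin. Let $F$ depend only on the walls in $X$ and on the contours whose $Y_\Gamma$ meets $X$. Sum explicitly over the polymers meeting $X$ and over $\omega$ in $X$. The remaining polymers give $e^{U-U^*}$, where $U^*$ consists of the clusters that meet the region so fixed. The norm of $U^*$ is at most the size of that region.

Inserting $F$ in (5) therefore amounts to inserting a polynomial $O_F$. Writing $|O|=|O|_{\mu^2,1}$, we have

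$$
|O_F|\le C_T^{|X|}\sup|F|,\qquad |O_\Gamma|\le\varepsilon^{1+\delta+\delta|S|}.\tag{7}
$$

Here $C_T$ may depend on the temperature, and $O_\Gamma$ represents the indicator that $\Gamma$ is present.

## IV. Phase diagram

Let $\langle O\rangle_\theta=\Xi_\theta^{-1}\int_\theta Oe^{\mathcal S+U}$. This section proves the following.

**Proposition.** There is a $T_D$ satisfying (1) with the following property. For $T<T_1$, $T\ne T_D$, there are $\mathcal P$, $\tau>0$ and a linear functional $\langle O\rangle$ such that, for large even $L$,

$$
\Xi_\theta=\varsigma_\theta\,e^{L^2\mathcal P}\big[1+O(e^{-\tau L})\big],\qquad |\langle O\rangle_\theta|\le2|O|,\qquad \langle O\rangle_\theta=\langle O\rangle+O(|O|e^{-\tau L}).
$$

The signs are $\varsigma_{++}={\rm sign}(T_D-T)$ and $\varsigma_\theta=1$ otherwise. Near $T_D$, $\tau$ is at least a positive multiple of $|T-T_D|$. The function $\mathcal P$ is analytic for $T\ne T_D$, and $\partial_\beta^2\mathcal P$ is a positive multiple of $\ln(1/|T-T_D|)$ plus a bounded term near $T_D$.

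### A. The free action

We first separate the vertical variables, as in Ref. [15]. With $G=(1+\varepsilon e^{ik_2})^{-1}$, substitute

$$
V=\xi-G(\bar H-H),\qquad \bar V=\bar\xi+G^T(\bar H+H).
$$

This multiplies the weight of a field by a bounded factor, so (6) and (7) continue to hold with $\rho=\mu$. With $\psi=(\bar H,H)$, the action becomes $\bar\xi G^{-1}\xi+\frac12\psi\mathcal A\psi$, where

$$
\mathcal A(k)=\begin{pmatrix}-i\Delta&ve^{ik_1}-b\\ b-ve^{-ik_1}&i\Delta\end{pmatrix},\qquad \Delta=2\varepsilon|G|^2\sin k_2,\qquad b=(1-\varepsilon^2)|G|^2 .
$$

For real $k$ both singular values equal $\sqrt{\det\mathcal A}$, and

$$
|G|^{-2}\det\mathcal A=(1-v-\varepsilon-v\varepsilon)^2+4v(1-\varepsilon^2)\sin^2\frac{k_1}2+4\varepsilon(1-v^2)\sin^2\frac{k_2}2 .\tag{8}
$$

Rescale $p=(k_1/\varepsilon,k_2)$ and $A=\mathcal A/\varepsilon$, and let $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. Then $A(0)=tJ$, with $t=(b(0)-v)/\varepsilon$.

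The equation $t=0$ is $\tanh(2\beta K_{2y})=\varepsilon$. It has a unique solution $\beta_*$, and $\beta_*E_w$ is large when $r_0$ is small. Near $\beta_*$ we freeze the scale factor $\varepsilon$, in $p$, $A$, $t$ and the norms, at its value $\varepsilon_*$. With $z=(\beta-\beta_*)E_w$,

$$
t=2(1-e^{-z})+O(|z|/\mu).
$$

So $t$ is an analytic coordinate in a complex disc of fixed size. In this disc the exponents in (4) change by a factor $1+O(1/\mu)$, and (6) remains valid.

Let $A_*$ be the matrix at $\beta_*$. For $|{\rm Im}\,p_j|\le4$, its $p$-derivatives are bounded uniformly in $\varepsilon$, and

$$
\|A-A_*-tJ\|\le C|t||p| .\tag{9}
$$

For real $p$ and small real $M$, the matrix $A_*+MJ$ differs by $O(\varepsilon|M||p|)$ from the free matrix with $v$ lowered by $\varepsilon M$. Equation (8) therefore gives

$$
\|(A_*+MJ)^{-1}\|\le C/(|M|+|p|).\tag{10}
$$

### B. One integration step

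Let $\mathbb E_g$ be a Gaussian Grassmann average over a field $\zeta$ with covariance $g$. Put

$$
\kappa^2=\int d^2p\,\|\hat g(p)\|,\qquad \alpha=\varepsilon\sum_x\|g(x)\|e^{\Lambda|x|}.
$$

We need the following standard estimate [20].

**Lemma 2.** Let $U$ be even, $\rho\ge C\kappa$, and $\vartheta:=\alpha\|U\|_{\rho,\Lambda}/\rho^2\le c$. Define $U'(\psi)=\ln\mathbb E_ge^{U(\psi+\zeta)}$ and $O'=e^{-U'}\mathbb E_g[Oe^U]$. Then

$$
\|U'\|_{\rho/2,\Lambda}\le2\|U\|_{\rho,\Lambda},\qquad |O'|_{\rho/2,\Lambda}\le(1+C\vartheta)|O|_{\rho,\Lambda}.
$$

*Proof.* By the Brydges–Battle–Federbush formula, the $n$-th cumulant is a sum over trees on $n$ vertices. Each tree line carries $g$. The other contractions form an average of Pfaffians, in which Gram's inequality bounds each contracted field by $C\kappa$.

Extracting $j$ tree lines from a vertex costs $j!(4/\rho)^j$, and there are $(n-2)!/\prod(j_i-1)!$ trees with given degrees. Diameters are subadditive along a tree. The term of order $n$ is therefore at most $(C\vartheta)^{n-1}\|U\|$. Taking $O$ as the root gives the second bound. ∎

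We shall also use a contour shift. If $\hat g$ is analytic for $|{\rm Im}\,p_j|\le2\Lambda\le2$, and its integral over ${\rm Re}\,p$ is absolutely bounded by $I$ there, then

$$
\|g(x)\|\le Ie^{-2\Lambda|x|},\qquad \kappa^2\le I,\qquad \alpha\le CI/\Lambda^2 .\tag{11}
$$

### C. Iteration

Let $\Lambda_n=R^{-n}$, where $R$ is a large numerical constant. In this subsection $C,c$ do not depend on $R$, while $C_R,c_R$ may. The parameter $\lambda$ is taken small last.

After $n$ steps the integral has the form

$$
e^{L^2(e_0+\dots+e_{n-1})}\int d\varphi\,\exp\Big[\frac\varepsilon2\varphi A_n\varphi+U_n(\gamma_{n-1}\varphi)\Big],\qquad \gamma_n(p)=\exp\Big[-\frac{\det A_n(p)}{\Lambda_{n+1}^2}\Big].
$$

We start from $A_0=A$, $U_0=U$ and $\gamma_{-1}=1$. Since $A_n(-p)=-A_n(p)^T$, the function $\gamma_n$ is even and $A_n(0)=M_nJ$ for a scalar $M_n$.

Take $\rho_0=\mu$, and $\rho_n=C_R'\Lambda_n^{1/2}$ for $n\ge1$, with $C_R'$ large. We claim that $M_n$ has a real zero $t_n$, and that on the disc $\mathbb D_n=\{|t-t_n|\le\Lambda_{n+1}\}$ all quantities are analytic in $t$ and satisfy:

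- (a) $\|U_n\|_{\rho_n,\Lambda_n}\le\lambda\Lambda_n^{5/2}$.
- (b) $A_n=A+\sum_{j<n}\delta A_j$. For $t\in\mathbb D_j$ and $|{\rm Im}\,p_i|\le\Lambda_j$,
$$\|\delta A_j(p)\|\le C_R\lambda\Lambda_j^{3/2}e^{-c|{\rm Re}\,p|^2/\Lambda_j^2}.$$
- (c) $|dM_n/dt-1|\le C_R\lambda$.

These hold for $n=0$. Assume them for $n$.

**The cutoff.** By (9), (b) and Cauchy's estimate, for $|{\rm Im}\,p_j|\le2\Lambda_n$,

$$
\|A_n-A_*-M_nJ\|\le(C/R+C_R\lambda)|p| .\tag{12}
$$

Also $|M_n|\le2\Lambda_{n+1}$. Expanding the determinant around $A_*({\rm Re}\,p)$ gives

$$
{\rm Re}\det A_n\ge c|{\rm Re}\,p|^2-C\big(|{\rm Im}\,p|^2+\Lambda_{n+1}^2\big).
$$

Thus $|\gamma_n|\le Ce^{-c|{\rm Re}\,p|^2/\Lambda_{n+1}^2}$ in the strip of width $2\Lambda_{n+1}$. In the strip of width $2\Lambda_n$ the same holds with $C_R$ in place of $C$.

**The integration.** The field $\gamma_{n-1}\varphi$ has covariance $-\gamma_{n-1}^2A_n^{-1}$. Split it as $\zeta+\gamma_{n-1}\gamma_n^2\varphi$, where $\zeta$ has covariance

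$$
\hat g_n=-\gamma_{n-1}^2(1-\gamma_n^4)A_n^{-1}.
$$

The factor $1-\gamma_n^4$ cancels the zeros of $\det A_n$. Hence $\hat g_n$ is analytic, and by continuity the splitting holds even when $A_n$ is singular. In the strip of width $2\Lambda_n$,

$$
\|\hat g_n\|\le C_R|\gamma_{n-1}|^2/(\Lambda_n+|p|).
$$

For $n\ge1$, (11) applies with $I=C_R\Lambda_n$.

For $n=0$ the $p_1$ integral extends to $\pi/\varepsilon$, so $I=C_R\mu$. This logarithm is the only price of the anisotropy, and $\rho_0$ and $\lambda$ absorb it. At this step we also integrate $\xi$, whose Gram constant and $\alpha$ are $O(1)$.

Lemma 2 applies in every case, with $\vartheta_n\le C_R\lambda\Lambda_n^{1/2}$. Write its result as

$$
U'=L^2e_n+\frac\varepsilon2\psi Q\psi+U'_{\ge4},
$$

and define

$$
\delta A_n=\gamma_{n-1}^2\gamma_n^4Q,\qquad U_{n+1}(\psi)=U'_{\ge4}(\gamma_{n-1}\gamma_n\psi).
$$

The lemma gives $|e_n|\le2\varepsilon\lambda\Lambda_n^{5/2}$. It also gives $\|Q\|\le C\lambda\Lambda_n^{3/2}$ in the strip of width $\Lambda_n$. This proves (b).

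**The contraction.** The kernel of $\gamma_{n-1}\gamma_n$ has $\ell^1$ norm at most $C$ with the weight $e^{\Lambda_{n+1}|x|}$. Its difference with a translate by $x'$ has norm at most $C\Lambda_{n+1}|x'|e^{\Lambda_{n+1}|x'|}$. Both facts follow from the contour shift; for the second, apply it to unit steps and add.

Since $\rho_{n+1}/\rho_n\le R^{-1/2}$, the norm of a term of degree $j$ is multiplied by at most $(CR^{-1/2})^j$. For $j\ge6$ this is at most $CR^{-3}$.

For $j=4$ we use the fact that $\psi$ has only two components, so a product of four fields at one point is zero. Subtract this zero from each quartic monomial, and telescope. Each resulting term contains one difference of kernels. If $D$ is the diameter of the monomial, the weight $e^{\Lambda_nD}$ is replaced by

$$
C\Lambda_{n+1}D\,e^{3\Lambda_{n+1}D}\le (C/R)\,e^{\Lambda_nD}.
$$

So the quartic term also gains $CR^{-3}$. For large $R$ this is less than $R^{-5/2}$, which proves (a).

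**The mass.** By (b) and Cauchy's estimate,

$$
|M_{n+1}-M_n|\le C_R\lambda\Lambda_n^{3/2},\qquad |\partial_t(M_{n+1}-M_n)|\le C_R\lambda\Lambda_n^{1/2}
$$

on the concentric half of $\mathbb D_n$. The derivative bounds are summable, which proves (c). The function $M_{n+1}$ is real for real $t$, and it has a zero $t_{n+1}$ within $C_R\lambda\Lambda_n^{3/2}$ of $t_n$. Hence $\mathbb D_{n+1}$ lies in the half disc, and the induction is complete.

The $t_n$ converge to a point $t_c=O(\lambda)$. This defines $T_D$ and gives (1).

**The last step.** For real $t\neq t_c$ near $t_c$, choose $N\ge1$ with $\Lambda_{N+1}<4|t-t_c|\le\Lambda_N$. Then $M_N=(1+O(\lambda))(t-t_c)$. By (10) and (12),

$$
\|A_N^{-1}\|\le C_R/(\Lambda_N+|p|).
$$

This persists when $p$ and $t$ are given complex shifts of size $c_R\Lambda_N$. We can therefore integrate the whole covariance $-\gamma_{N-1}^2A_N^{-1}$ by Lemma 2, obtaining a last constant $e_N$ with the same bound as before.

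Now take a temperature below $T_1$ outside the window $4|t-t_c|\le\Lambda_1$, and rescale with its own $\varepsilon$. Since $(1-v)/\varepsilon$ increases with $\beta$, we have $|b(0)-v|\ge c_R\varepsilon$. Equation (8) gives $\|A^{-1}\|\le C_R/(1+|p|)$, again with room for complex shifts. One step, with $N=0$, then suffices.

In both cases

$$
\mathcal P=\sum_{n\le N}e_n+\frac\varepsilon2\int\frac{d^2p}{(2\pi)^2}\ln\det(\varepsilon A_N),\tag{13}
$$

and this is analytic near every $T\ne T_D$.

An observable is carried along by $O_{n+1}(\psi)=O'(\gamma_{n-1}\gamma_n\psi)$. The substitution does not increase its norm, because $C\rho_{n+1}\le\rho_n/2$. The final result is a number $\langle O\rangle$, bounded by $|O|\prod_n(1+C\vartheta_n)\le2|O|$.

### D. Finite-size corrections

On the torus we regard $U$ and $O$ as polynomials on $\mathbb Z^2$, evaluated on $\theta$-periodic fields. They differ from their infinite-volume forms only through clusters of size at least $cL$, whose total is exponentially small.

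In the tree formula, summing the periodized covariance $g^\theta$ over the torus is the same as summing $g$ over $\mathbb Z^2$. The tree lines are thus unchanged, and only the Pfaffians contain $g^\theta$. Its Gram constant is a Riemann sum for $\kappa^2$, so Lemma 2 remains valid for large $L$.

To compare the two calculations at step $n$, measure their difference with half the decay rate. There are two kinds of trees.

- Trees of total length greater than $\varepsilon L/4$ gain a factor $e^{-c_R\Lambda_n\varepsilon L}$ from the unused half of the weight.
- On shorter trees, (11) shows that the entries of $g^\theta-g$ are $O(e^{-c_R\Lambda_n\varepsilon L})$. Interpolating linearly between the two covariances bounds the change of a Pfaffian by this amount, times the number of pairs of fields, times the Gram bound. The field weights absorb the number of pairs.

The convergent series of Lemma 2 are Lipschitz in $U$ and $g$. The next cutoff and covariance use $A_{n+1}$ only in a narrower strip. So at fixed $T$, each of the finitely many steps multiplies an earlier error by a constant. All torus quantities therefore differ from their limits by $O(e^{-\tau L})$, with $\tau=c_R\varepsilon\Lambda_N$.

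It remains to evaluate the Pfaffian of $A_N$. It is a product of $\det A_N(p)$ over pairs $\pm p$, and of $2\times2$ Pfaffians at the points with $p=-p$. For real $t$ the matrices are anti-Hermitian. By (10) and (12), they stay invertible along the straight line to $A_*+M_NJ$. The determinants are thus positive.

For even $L$, points with $p=-p$ occur only for $\theta=(+,+)$. At three of them $A_N$ is a positive multiple of $J$, and at $p=0$ it is $M_NJ$. When $N=0$ the same facts can be read from $\mathcal A$. This gives the signs $\varsigma_\theta$.

Finally, $\ln\det A_N$ and $\ln G$ are analytic in a strip, so their Riemann sums converge at the stated exponential rate.

### E. The specific heat

Cauchy's estimate gives $|\partial_t^2e_n|\le C_R\lambda\Lambda_n^{1/2}$. The first sum in (13) therefore contributes $O(1)$ to $\partial_t^2\mathcal P$. So does the region $|p|\ge1$ of the integral. Constants may now depend on the couplings.

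Let $\mathcal L(p)$ be the part of $A+\sum_j\delta A_j$ linear in $p$, at $t=t_c$. It is a symmetric matrix, and $\det\mathcal L(p)$ is a positive quadratic form close to $p_1^2+4p_2^2$. Let $m_*=\lim_nM_n'(t_c)=1+O(\lambda)$ and $s=|p|+\Lambda_N$.

By (b), each derivative of $\delta A_j$ in $p$ or $t$ costs a factor $C/\Lambda_j$. Summing separately over $\Lambda_j\ge s$ and $\Lambda_j<s$, we find for $|p|\le1$

$$
A_N=\mathcal L(p)+M_NJ+O(s^{3/2}),\qquad \partial_tA_N=m_*J+O(s^{1/2}),\qquad \partial_t^2A_N=O(s^{-1/2}).
$$

Insert these in

$$
\partial_t^2\ln\det A_N={\rm tr}\big[A_N^{-1}\partial_t^2A_N-(A_N^{-1}\partial_tA_N)^2\big],
$$

and use $\|A_N^{-1}\|\le C/s$. The errors are $O(s^{-3/2})$, which is uniformly integrable. Since $\det(\mathcal L+MJ)=\det\mathcal L+M^2$,

$$
\partial_t^2\mathcal P=\varepsilon m_*^2\int_{|p|\le1}\frac{d^2p}{(2\pi)^2}\left[\frac1{\det\mathcal L+M_N^2}-\frac{2M_N^2}{(\det\mathcal L+M_N^2)^2}\right]+O(1).
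$$

The second term is bounded. The first is a positive multiple of $\ln(1/|t-t_c|)$ plus a bounded term, with the same coefficient for both signs of $t-t_c$. As $t$ is a regular function of $\beta$, the Proposition follows. ∎

## V. The two flat phases and their surface interpretation

### A. Walls, width and sublattice order

Insert the Proposition into (5). For $T<T_D$ we get $Z_0\sim e^{L^2\mathcal P}$, and $Z_\nu/Z_0=O(e^{-\tau L})$ for $\nu\ne0$. For $T>T_D$ we get $Z_\nu\sim\frac12e^{L^2\mathcal P}$ for all four $\nu$. These are the statements about walls in parts 2 and 3 of the Theorem.

Give the overall sign of $\sigma$ equal probabilities. The averages in the sector $\nu=0$ then converge to a translation-invariant state. By (7), both in this state and on large tori,

$$
{\rm Prob}(\Gamma\text{ is present})\le C\varepsilon^{1+\delta+\delta|S|}.\tag{14}
$$

Outermost contours are not displaced by the erasure. A given site therefore lies in a hull with probability at most $C\varepsilon^{1+\delta}$, and the diameter of the hull has exponential tails. Since $|h_r|$ is at most this diameter plus one, $\langle e^{|h_r|}\rangle\le C$.

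Outside the hulls, a W site is a local maximum exactly when $h_r=1$. A B site cannot be one, since that requires two faults within distance 2. Reflection symmetry gives $|P_{BW}-\frac12|\le C\varepsilon^{1+\delta}\le\varepsilon$.

The measure defining $Z_0$ is the periodic Gibbs measure conditioned on our restriction. A change of heights in a fixed box can violate that restriction only if a hull of diameter at least $cL$ comes near the box. By (14) this has vanishing probability. The limit is thus a Gibbs state, and part 1 is proved.

We must also check that $\mathcal P$ is the pressure of the unrestricted periodic model. Clearly $Z_0\le Z_L^{\rm per}$. For the converse, take a torus of side $\ell$ and fix the heights on a seam of bounded width at their most probable values. This costs a factor $e^{C\ell}$. Fill an $n\times n$ array of copies of the cut torus independently, and interpolate to a ground state in a frame of width $C\ell$.

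A fixed number of such blocks, separated by ground-state corridors, gives configurations counted in $Z_0$. Letting $n\to\infty$ and then $\ell\to\infty$ shows that $\mathcal P\ge\limsup\ell^{-2}\ln Z_\ell^{\rm per}$. The two pressures agree, and part 4 follows from the Proposition.

### B. Absence of positional order above $T_D$

For $T>T_D$ all four sectors have comparable weight. By (5), (7) and the Proposition, the average of an observable $F$ as in (7), in *any* sector, differs from its infinite-volume value by

$$
O\big(C_T^{|X|}e^{-\tau L}\sup|F|\big).\tag{15}
$$

A forced wall thus cannot be detected on a segment whose length is a small fixed fraction of $L$. We show that this excludes long-range order.

Let $\phi$ be a bounded local function of the reference configuration, odd under reflection. Let $\phi_j$ be its translate by $j$ cells along $x$. For any real $q$, put

$$
\Phi_k=\frac1\ell\sum_{k\ell\le j<(k+1)\ell}e^{iqj}\phi_j .
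$$

Both $|\Phi_0|^2$ and $|\Phi_1-\Phi_0|^2$ are even under reflection. They are functions of the walls and contours on a strip of at most $C\ell$ faces. Take $L=2n\ell$, with $n$ fixed and so large that (15) tends to zero for these two observables as $\ell\to\infty$.

On the torus $\Phi_{2n}=\pm e^{iqL}\Phi_0$, and we can select either sign by the boundary condition. Choose it so that the prefactor has nonpositive real part. The triangle inequality and translation invariance then give, in the $L^2$ norm of that sector,

$$
\sqrt2\,\|\Phi_0\|\le\|\Phi_{2n}-\Phi_0\|\le2n\,\|\Phi_1-\Phi_0\| .
$$

By (15), the same inequality holds in the infinite-volume state up to $o(1)$. In that state the mean ergodic theorem shows that $\Phi_0$ and $(\Phi_0+\Phi_1)/2$ have the same $L^2$ limit. Hence $\|\Phi_1-\Phi_0\|\to0$, and so $\|\Phi_0\|\to0$.

To pass to the heights, reconstruct $h_r$ using only the contours of diameter at most $k$. The result is bounded, local and odd. It equals $h_r$ unless $r$ lies in the hull of a larger contour, so by (14) it converges to $h_r$ in $L^2$ as $k\to\infty$.

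The row averages of $e^{iq\cdot r}h_r$ therefore tend to zero in $L^2$, on both sublattices. So does $\hat h_\ell(q)$, which is an average of row averages. This proves part 2.

### C. Missing-row order

Suppose $1/T\ge1/T_D+C/E_w$. At $T_D$ the ratio $\varepsilon/(1-v)$ is close to $1/2$. It is now as small as we wish, if $C$ is large.

Group the walls and contours of a reference configuration into components. Walls are joined when they share a vertex, and a contour is joined to everything that meets $Y_\Gamma$. Deleting a component leaves an allowed configuration, possibly in another sector. Since $Z_\nu\le2Z_0$, the probability of a component is at most twice its weight (3).

Call the contours, and the faults outside them, *nodes*. Nodes are linked by direct contact or by straight walls along $x$, and the nodes determine these walls. We bound the sum over components by a sum over spanning trees, using three facts:

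- a link contributes at most $C\sum_{n\ge0}v^n=C/(1-v)$;
- the number of links at a node is at most $C$ times its size;
- by Lemma 1, the nodes at a given position have total weight at most $C\varepsilon$, even with a factor exponential in their size.

The tree sum therefore converges for small $\varepsilon/(1-v)$. It has exponential tails in the total node size and in the total length of the links. In particular, components that wind around the torus disappear in the limit.

A component that surrounds or covers a site meets the vertical half-line above it. It does so within a distance bounded by $C$ times its total node size. Root the tree at a node on that half-line, or at the end of a straight wall crossing it. The probability of such a component is then at most $C\varepsilon/(1-v)$.

Two W sites that are neither surrounded nor covered have the same value $\pm1$ of $(-1)^{i/2}h_r$. Together with the moment bound of part 1, this gives

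$$
\big\langle(-1)^{i/2}h_r\,(-1)^{i'/2}h_{r'}\big\rangle\ge\tfrac12
$$

for all W sites $r,r'$. The W sites supply the real part of $\hat h_\ell(\pi/2,0)$, so its mean square stays positive. This completes part 3 and the proof of the Theorem. ∎

## VI. Conclusions

For weak coupling along the rows, two features proposed in Ref. [1] are now established in both models: a DF phase with nonzero $P_{BW}$, and a deconstruction transition with the Ising singularity of the free energy. The logarithmic specific heat rules out a first-order or tricritical Ising transition on this part of the line.

The DF phase breaks the same sublattice symmetry as the dimer state of Ref. [1]. In our regime it is dominated by Ising walls, as in the "even flat" scenario of Ref. [4]. If only local maxima scatter, the antiphase intensity is proportional to $P_{BW}^2$. It then stays close to its ground-state value after the half-order Bragg peak has disappeared.

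The result has three limitations.

- It requires $K_{2y}\ll|K_{2x}|$. Real metal surfaces, and the spin-chain limit of Ref. [1], have the opposite anisotropy. We have not proved that the phase and the line continue to that regime.
- We do not obtain the magnetic exponents. In a window below $T_D$, of relative width $O(T_D/E_w)$, we prove a positive wall free energy and analyticity, but not $P_{2\times1}\neq0$.
- The preroughening line, and the possible merging of deconstruction with roughening, are not addressed. The non-Ising values of Refs. [7,8] were found in different models, close to roughening, and our result does not contradict them.
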